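# Black-box Rényi moment matching with a fixed sample size: polynomial-time adaptation and the exponential cost of the Rényi optimum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Gaussian variational inference by moment matching with self-normalized importance weights, when the number $N$ of samples per iteration is fixed. In high dimension the weights degenerate and the update is far from a gradient of the Rényi divergence. We determine what it achieves on log-concave targets. First, with separate step sizes for the mean and the covariance, any $N\ge2$ suffices to obtain an oracle inequality with leading constant one. The number of target evaluations is polynomial in the dimension and in the initial Kullback-Leibler (KL) divergence. We assume only a convex potential of polynomial growth, and the iterates are not assumed bounded. With tempered weights, the remainder can be made arbitrarily small. Second, for well-conditioned targets, every equilibrium lies within $O(\log(Nd))$ of the minimizer of the *exclusive* KL divergence, for every Rényi order in $(0,2]$. Consequently, converging to the Rényi minimizer can require exponentially many samples per iteration. Both results follow from an exact identity for the biased update.

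**MSC2020 Subject Classification.** 62F15, 62L20, 65C05, 90C26.

## 1 Introduction

Variational inference (VI) and adaptive importance sampling both fit a tractable density $q$ to a target $\pi$ known up to a constant. A common way to do so is to sample from $q$, weight the samples by a power $\alpha$ of $\pi/q$, and move the moments of $q$ towards the weighted moments. For $\alpha=1$, this step underlies population Monte Carlo and related samplers [4, 7]. Guilmeau, Chouzenoux and Elvira [12] showed that, for general $\alpha$, it is a stochastic Bregman gradient step on the Rényi divergence $RD_\alpha(\pi,\cdot)$, with a biased gradient.

The guarantees of [12] treat this bias as an error that must vanish. Convergence is proved when the sample sizes satisfy $\sum_kN_k^{-1/2}<\infty$ and the iterates stay in a fixed compact set with probability one. For Gaussian proposals without a regularizer, the second condition cannot hold, since the samples are unbounded. The first is costly, because accurate importance sampling typically takes about $\exp KL(\pi,q)$ samples [6], and the weights collapse in high dimension [2].

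Two questions are therefore left open.

First, does the method adapt in polynomial time on log-concave targets? Such guarantees exist for Markov chain methods [18] and for gradient-based minimization of the exclusive KL divergence [10, 15]. The gap between black-box VI and Markov chain theory is one of the motivations of [12].

Second, which approximation does the method select when the sample size is affordable? Geffner and Domke [11] observed numerically that, as the dimension grows, self-normalized methods return solutions close to the minimizer of $KL(\cdot,\pi)$ instead of the minimizer they were designed for. We know of no proof of this phenomenon for a general class of targets.

### 1.1 Contributions and outline

We answer both questions for Gaussian proposals by analyzing the biased update exactly.

- We prove an identity for the mean update that holds for every $N\ge2$, however degenerate the weights are (Proposition 1).
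- For log-concave targets of polynomial growth, moment matching with two step sizes satisfies an oracle inequality after polynomially many evaluations (Theorem 1). The scale and conditioning of the target enter only logarithmically. With two samples per iteration and small $\alpha$, the remainder is an arbitrary $\varepsilon>0$ (Theorem 2).
- For targets with condition number $\kappa$, all equilibria are within $C\kappa^4\log(2N\kappa d)$ of the exclusive KL minimizer (Theorem 3). This covers every possible limit of the unmodified algorithm of [12]. On product targets, these limits can miss the optimal Rényi value by order $d$ unless $N$ is exponential in $d$ (Corollary 1).

Section 2 sets up the problem and Section 3 describes the algorithms. Section 4 states and discusses the results, and Section 5 concludes. Proofs are in Appendices A to C.

### 1.2 Notation

We write $\mathcal G$ for the set of non-degenerate Gaussian densities on $\mathbb R^d$ and $\gamma$ for the standard one. The Euclidean, operator and Frobenius norms are $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$. The $L^2$ norm of a random variable is $\|\cdot\|_2$, and $t_\pm=\max(\pm t,0)$. The letters $c,C$ denote positive absolute constants that may change between occurrences. For a vector field $v$, we set $\delta v(z)=z\cdot v(z)-\operatorname{div}v(z)$.

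## 2 Problem of interest

### 2.1 Rényi and Kullback-Leibler divergences

For densities $p_1,p_2$ and $\alpha>0$, $\alpha\neq1$, let
$$RD_\alpha(p_1,p_2)=\frac1{\alpha-1}\log\int p_1^\alpha p_2^{1-\alpha},\qquad RD_1(p_1,p_2)=KL(p_1,p_2)=\int p_1\log\frac{p_1}{p_2}.$$
These quantities are non-decreasing in $\alpha$, and $RD_{1-\beta}\uparrow KL$ as $\beta\downarrow0$ [22]. Let $\pi$ be positive, $X\sim q\in\mathcal G$ and $U=\log(q/\pi)(X)$. For $\beta\in(0,1)$,
$$RD_{1-\beta}(q,\pi)=-\tfrac1\beta\log\mathbb Ee^{-\beta U}=\tfrac{1-\beta}{\beta}RD_\beta(\pi,q),\qquad RD_{1+\beta}(q,\pi)=\tfrac1\beta\log\mathbb Ee^{\beta U}.\tag{1}$$
We will also use
$$\mathbb E\,U_-^2\le\mathbb Ee^{-U}=1.\tag{2}$$

### 2.2 Considered VI problem

The target is a probability density $\pi=e^{-V}$ on $\mathbb R^d$. We can evaluate a multiple $\tilde\pi$ of $\pi$, but not its derivatives. Starting from $q_0=\mathcal N(\mu_0,\Sigma_0)$, we look for $q\in\mathcal G$ that approximates $\pi$ almost as well as any other Gaussian. Throughout, $N\ge2$ and $\alpha\in(0,2]$. This range includes the Hellinger, inclusive KL and $\chi^2$ cases.

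## 3 Moment-matching algorithms with a fixed sample size

### 3.1 The relaxed update and its equilibria

Let $\Gamma(x)=(x,xx^\top)$ and $q(\Gamma)=\int\Gamma q$. For independent samples $x_1,\dots,x_N\sim q$, set
$$w_l=\Big(\frac{\tilde\pi(x_l)}{q(x_l)}\Big)^\alpha,\qquad\bar w_l=\frac{w_l}{\sum_jw_j}.\tag{3}$$
Without a regularizer, Algorithm 2 of [12] draws from $q_k$ and updates
$$q_{k+1}(\Gamma)=q_k(\Gamma)+\tau_{k+1}\Big(\sum_l\bar w_l\Gamma(x_l)-q_k(\Gamma)\Big).\tag{4}$$

**Definition 1.** A density $q\in\mathcal G$ is an *equilibrium* if $\mathbb E\sum_l\bar w_l\Gamma(x_l)=q(\Gamma)$.

### 3.2 Separate step sizes for the mean and the covariance

Algorithm 1 applies (4) once to the Gaussians with covariance $\Sigma_k$ and once to the Gaussians with mean $\mu_k$, using the same samples.

> **Algorithm 1.** Choose step sizes $h,\tau\in(0,1)$ and a horizon $K$. For $k=0,\dots,K-1$:
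>
> 1. Draw $x_1,\dots,x_N$ from $q_k=\mathcal N(\mu_k,\Sigma_k)$ and compute the weights (3).
> 2. Set $\mu_{k+1}=(1-h)\mu_k+h\sum_l\bar w_lx_l$.
> 3. Set $\Sigma_{k+1}=(1-\tau)\Sigma_k+\tau\sum_l\bar w_l(x_l-\mu_k)(x_l-\mu_k)^\top$.
>
> Return the proposal $\hat q$ that produced the largest of the $KN$ unnormalized weights.

We tune the algorithm through a single parameter $P\ge(100Nd)^2$:
$$h=P^{-3},\qquad\tau=P^{-13},\qquad K=\lceil2P^{16}\rceil.\tag{5}$$
These exponents are chosen to keep the proofs short and are not practical recommendations. Both (4) and Algorithm 1 commute with affine changes of variables.

### 3.3 Comparison with existing methods

Algorithm 1 uses the weights of [12], without clipping, projection or Markov moves. Updating the covariance more slowly than the mean is customary in evolution strategies [14]. Lattimore and György [16] use this device in bandit convex optimization, where they track the Mahalanobis distance to the minimizer. The first term of our potential (11) follows their idea. They have nearly unbiased derivatives of a surrogate loss, whereas the bias of (4) is not small.

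## 4 Convergence analysis

We consider two classes of targets. The second is contained in the first.

**Assumption 1.** The function $V:\mathbb R^d\to\mathbb R$ is convex, and there are $\Lambda,b\ge1$ such that
$$V(x)-\min V\le\Lambda\big(1+|\Sigma_0^{-1/2}(x-\mu_0)|\big)^b\quad\text{for all }x.$$

This allows non-smooth potentials, such as those of the Bayesian lasso. We measure the size of the problem by
$$n=2+d+b+\log\Lambda+KL(\pi,q_0).$$

**Assumption 2.** The function $V$ is of class $\mathcal C^2$, and $H\preceq\nabla^2V\preceq\kappa H$ for some positive definite matrix $H$.

Under Assumption 2, $KL(\cdot,\pi)$ is strongly convex in $(\mu,\Sigma^{1/2})$. Its unique minimizer $q_{KL}=\mathcal N(\mu_{KL},\Sigma_{KL})$ is characterized by [5, 15]
$$\mathbb E_{q_{KL}}\nabla V=0,\qquad\mathbb E_{q_{KL}}\nabla^2V=\Sigma_{KL}^{-1}.\tag{6}$$

### 4.1 Properties of the biased update

Fix a proposal $q=\mathcal N(\mu,\Sigma)$ and a comparator $q_*=\mathcal N(\mu_*,\Sigma_*)$. Define
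$$a=\Sigma^{-1/2}(\mu_*-\mu),\qquad S=(\Sigma^{-1/2}\Sigma_*\Sigma^{-1/2})^{1/2},\qquad D=\operatorname{tr}(S-I)-\log\det S\ge0.$$
For $z\sim\gamma$, let $X=\mu+\Sigma^{1/2}z\sim q$ and $X_*=\mu+\Sigma^{1/2}(a+Sz)\sim q_*$. Set $v_0(z)=a+(S-I)z$ and
$$U=\log\frac q\pi(X),\qquad U_*=\log\frac{q_*}\pi(X_*),\qquad Y=U-U_*+D=V(X)-V(X_*)+\operatorname{tr}(S-I).$$

Write the samples as $x_l=\mu+\Sigma^{1/2}z_l$, and let $U_l=\log(q/\pi)(x_l)$. The weights act through the functions
$$\psi(u)=N\,\mathbb E\frac{e^{-\alpha u}}{e^{-\alpha u}+\sum_{l\ge2}e^{-\alpha U_l}},\qquad\omega(u)=\int_0^\infty|\psi'(u-t)|e^{-t}dt.$$
Indeed, exchangeability gives $\mathbb E\sum_l\bar w_lg(z_l)=\mathbb E[\psi(U)g(z)]$ for integrable $g$. For a bounded function $\lambda\ge0$, put
$$G_\lambda(q)=\mathbb E[\omega(U)\lambda(z)Y].$$

**Proposition 1.** *Under Assumption 1, let $\tilde V(z)=V(\mu+\Sigma^{1/2}z)$. Let $v$ be a locally Lipschitz vector field such that $v$ and its Jacobian grow at most polynomially. Then*
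$$\mathbb E\sum_l\bar w_l\,\delta v(z_l)=\mathbb E\big[\omega(U)\big(\operatorname{div}v-\nabla\tilde V\cdot v\big)(z)\big].\tag{7}$$
*In particular, for every bounded Lipschitz $\lambda\ge0$,*
$$\mathbb E[\psi(U)\,\delta(\lambda v_0)]\ge G_\lambda(q)+\mathbb E[\omega(U)\nabla\lambda\cdot v_0].\tag{8}$$

For affine $v$, the left side of (7) is a component of the mean moment-matching update. Without the factor $\omega(U)$, the right side would be minus the derivative of $KL(q,\pi)$ along $v$. The update is thus a reweighted gradient of the exclusive KL divergence. The next result bounds the weight $\omega$ from below.

**Proposition 2.** *We have $|\psi'|/(1+\alpha)\le\omega\le\alpha N/4$. Suppose that $\mathbb P(U\in[t,t+L])\ge\zeta>0$ and, if $N\ge3$, that $\mathbb P(U<t)+\zeta\le1/N$. Then, for every $M<t$,*
$$\mathbb E\,\omega(U)\ge\frac{c\alpha\zeta^2}{1+\alpha L},\qquad\mathbb E[\omega(U)(U-M)_+]\ge\frac{c\alpha\zeta^2}{\frac1{t-M}+\alpha\log\big(1+\frac L{t-M}\big)}.\tag{9}$$

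The second bound depends only logarithmically on the range $L$ of the log-weights. This is why degeneracy does not stop the adaptation.

### 4.2 Convergence analysis of Algorithm 1

**Theorem 1.** *Under Assumption 1, run Algorithm 1 with (5) and $P\ge(nN/\alpha)^C$. Let $q_*\in\mathcal G$ and $M\in[0,P^{1/8}]$ satisfy*
$$\mathbb E_{q_*}\big(\log(q_*/\pi)-M\big)_+\le P^{-3}.$$
*Such pairs always exist. With probability at least $1-P^{-1/2}$,*
$$RD_{1-\beta}(\hat q,\pi)\le M+\frac{19\log P}\beta\qquad\text{for all }\beta\in(0,1).$$
*In particular, for any $q_*\in\mathcal G$ and $\beta\in(0,1)$ with $RD_{1+\beta}(q_*,\pi)+4\beta^{-1}\log P\le P^{1/8}$, we have with probability at least $1-P^{-1/2}$*
$$RD_{1-\beta}(\hat q,\pi)\le RD_{1+\beta}(q_*,\pi)+\frac{23\log P}\beta.\tag{10}$$

For a non-Gaussian product target and fixed $\beta$, the divergences in (10) grow at least linearly in $d$, while the remainder is of order $\log d$. For nearly Gaussian targets the remainder matters, and tempering the weights removes it.

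**Theorem 2.** *Under Assumption 1, let $\varepsilon,\beta\in(0,1)$. Run Algorithm 1 with (5), $N=2$, $\alpha=P^{-3/2}$ and $P\ge(n/(\varepsilon\beta))^C$. With probability at least $1-P^{-1/2}$,*
$$\min_{k<K}RD_{1-\beta}(q_k,\pi)\le\inf_{q\in\mathcal G}KL(q,\pi)+\varepsilon.$$

**Remark 1.** A good iterate can be identified at polynomial cost. Decreasing $\beta$ strengthens the conclusion, so suppose $\beta\le1/(2+2\inf_{\mathcal G}KL(\cdot,\pi))$. The infimum is at most $Cn^3$ by Lemma 3. A good iterate then has $\mathbb Ee^{-\beta U}\ge e^{-1/2}$, and every iterate has $\mathbb Ee^{-2\beta U}\le1$. Draw $\lceil100K\sqrt P/(\beta\varepsilon)^2\rceil$ new samples from each $q_k$ and keep the iterate with the largest average of $(\tilde\pi/q_k)^\beta$. By Chebyshev's inequality, this loses at most another $\varepsilon$, except with probability $P^{-1/2}$.

### 4.3 Location of the equilibria

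The benchmarks in Theorems 1 and 2 do not involve $RD_\alpha(\pi,\cdot)$. The next theorem shows that the method itself is drawn to the exclusive KL solution.

**Theorem 3.** *Under Assumption 2, let $\nu=2N\kappa d$ and*
$$\mathcal B=\{q\in\mathcal G:\ RD_{1/2}(q,q_{KL})\le C\kappa^4\log\nu\}.$$

*(i) Equilibria exist, and all of them belong to $\mathcal B$.*

*(ii) Run (4) with any deterministic step sizes in $(0,1)$ such that $\sum_k\tau_k=\infty$. Almost surely, if the iterates converge in $\mathcal G$, then their limit is an equilibrium.*

*(iii) Run Algorithm 1 with (5) and $P\ge(\nu/\alpha)^C$. Some iterate belongs to $\mathcal B$ with probability at least $1-(1+2KL(q_{KL},q_0))/P$.*

**Corollary 1.** *There is a density $\pi_1$ on $\mathbb R$ such that $\pi=\pi_1^{\otimes d}$ satisfies Assumption 2 with $\kappa=2$ and has the following property. For every $\alpha\in(0,2]$, there is $c_\alpha>0$ such that, if $d\ge1/c_\alpha$ and $N\le e^{c_\alpha d}$, then every $q\in\mathcal B$ satisfies*
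$$RD_\alpha(\pi,q)\ge\inf_{q'\in\mathcal G}RD_\alpha(\pi,q')+c_\alpha d.$$
*This holds in particular for every equilibrium, and almost surely for any limit in Theorem 3(ii).*

### 4.4 Discussion

Non-asymptotic analyses of adaptive importance sampling, such as [1, 12], assume a compact parameter set and have constants governed by moments of the weights. Those moments can be exponential in the dimension. In Theorem 1, the total cost is polynomial in $KL(\pi,q_0)$, while estimating the moments of $\pi$ directly from $q_0$ typically has a cost exponential in this quantity [6].

For the exclusive KL divergence, the rates in [10, 15, 19, 23] use derivatives of $V$ and depend on a condition number. The stochastic natural gradient rates of [13] use unbiased gradients and relative strong convexity. Theorem 2 needs none of these. In exchange, it controls $RD_{1-\beta}$ for arbitrarily small $\beta$ instead of $KL$ itself, and its polynomial has a high degree. It is not meant to compete with the best Markov chain bounds.

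The collapse of importance-weighted bounds and of their gradients is studied asymptotically in [8, 9], under distributional assumptions on the weights. Theorem 3 locates the solutions themselves, for every $N$ and $d$. It proves the phenomenon observed in [11] for the estimator (3). Part (ii) also holds, with the same proof, for the Euclidean version of (4) that [12] derives from the Rényi bound of [17].

The integration by parts in Proposition 1 is related to the doubly reparametrized gradients of [21]. The exponential smoothing that defines $\omega$ removes the entropy term exactly. This makes the classical convexity of location-scale VI [5] available.

## 5 Conclusion and perspectives

On log-concave targets, weight degeneracy does not prevent self-normalized moment matching from finding a good Gaussian in polynomial time. It does change which Gaussian is found. With subexponential sample sizes and bounded condition number, the order $\alpha$ moves the equilibria by only $o(d)$ in Rényi divergence from the exclusive KL solution.

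Several questions remain. Our polynomial bounds concern a selected iterate and use two step sizes. We do not prove convergence of the last iterate, or global convergence of the single-step recursion (4). The exponents in (5) are certainly far from optimal. Targets with bounded support and mixture proposals are not covered.

## Appendix A. Results about the biased update

### A.1 Proof of Proposition 1

The function $\psi$ is smooth and decreasing, with $0<\psi<N$ and
$$|\psi'(u)|=\alpha N\,\mathbb E[\bar w_1(1-\bar w_1)\mid U_1=u]\le\alpha N/4.$$
Since $\omega(u)=\int_{-\infty}^u|\psi'(t)|e^{t-u}dt$, we have $\omega'=-\psi'-\omega$. Hence $\chi=\psi+\omega$ is bounded and $\chi'=-\omega$.

A convex function of polynomial growth is locally Lipschitz, with a polynomially bounded gradient. As a function of $z$, $U$ has gradient $\nabla\tilde V-z$. Gaussian integration by parts gives
$$\mathbb E[\chi(U)\delta v]=\mathbb E[\omega(U)(z-\nabla\tilde V)\cdot v]=\mathbb E[\omega(U)(\delta v+\operatorname{div}v-\nabla\tilde V\cdot v)].$$
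Subtracting $\mathbb E[\omega(U)\delta v]$ proves (7).

By convexity, $-\nabla\tilde V(z)\cdot v_0(z)\ge V(X)-V(X_*)$. Therefore $\operatorname{div}v_0-\nabla\tilde V\cdot v_0\ge Y$. Taking $v=\lambda v_0$ gives (8). ∎

### A.2 Proof of Proposition 2

The upper bound on $\omega$ follows from the bound on $|\psi'|$. The derivative of $\bar w_1(1-\bar w_1)$ in $U_1$ is at most $\alpha\bar w_1(1-\bar w_1)$ in absolute value. So $|\psi'(u-s)|\ge e^{-\alpha s}|\psi'(u)|$ for $s\ge0$, which gives $\omega\ge|\psi'|/(1+\alpha)$.

For $0\le j\le\lfloor\alpha L\rfloor$, let $t_j=t+j/\alpha$, $I_j=[t_j,t_j+1/\alpha)$ and $p_j=\mathbb P(U\in I_j)$. If $N=2$, let $\mathcal J$ contain all these indices. Otherwise, let $\mathcal J$ contain those with $\mathbb P(U<t_j)\le1/N$. In both cases $\sum_{\mathcal J}p_j\ge\zeta$. Indeed, either the retained intervals cover $[t,t+L]$, or the first excluded index $j$ has $\mathbb P(t\le U<t_j)>1/N-\mathbb P(U<t)\ge\zeta$.

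For $j\in\mathcal J$, consider the event that $U_1,U_2\in I_j$ and $U_l\ge t_j$ for all $l\ge3$. These events are disjoint, and each has probability at least $p_j^2(1-1/N)^{N-2}\ge p_j^2/e$. On each of them, $\bar w_1\ge1/(eN)$ and $1-\bar w_1\ge1/(1+e)$. For a non-decreasing $\varphi\ge0$ with $\varphi(t)>0$, the Cauchy-Schwarz inequality yields
$$\mathbb E[\omega(U)\varphi(U)]\ge\frac{\alpha N}3\mathbb E[\bar w_1(1-\bar w_1)\varphi(U_1)]\ge c\alpha\sum_{\mathcal J}p_j^2\varphi(t_j)\ge\frac{c\alpha\zeta^2}{\sum_{\mathcal J}1/\varphi(t_j)}.$$
Take $\varphi=1$ and then $\varphi(u)=(u-M)_+$, bounding the sum over $j\ge1$ by an integral. ∎

## Appendix B. Convergence analysis of Algorithm 1

We work under Assumption 1 and the tuning (5). Set $\eta=h/\tau=P^{10}$. For a fixed comparator $q_*$, define the affine-invariant potential
$$\Phi(q)=\frac{|a|^2}{2\eta}+2D.\tag{11}$$
Since $KL(q_*,q)=\frac12|a|^2+\frac12\|S-I\|_F^2+D$, we have $0\le\Phi(q)\le2KL(q_*,q)$.

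Let $y(z)=a\cdot z/(2\eta)$, and let $\bar y$ be $y$ clipped to $[-1/P,1/P]$. In this appendix, $\lambda=1+\bar y$ and $G=G_\lambda$.

### B.1 Preliminary lemmas

**Lemma 1 (sufficient decrease).** *If $\Phi(q)\le P$, the next iterate $q^+$ satisfies*
$$\mathbb E\,\Phi(q^+)\le\Phi(q)-\tau\big(G(q)-\tfrac12P^{-2}\big).$$

*Proof.* Let $\xi=\sum_l\bar w_lz_l$, $\Xi=\sum_l\bar w_l(z_lz_l^\top-I)$ and $W=(I+\tau\Xi)^{-1}$. Since $\Xi\succeq-I$, we have $W\preceq2I$ and $W\preceq I-\tau\Xi+2\tau^2\Xi^2$. Using $W=I-\tau\Xi W$ in the cross term gives
$$|a^+|^2=(a-h\xi)^\top W(a-h\xi)\le|a|^2-\tau a^\top\Xi a-2h\,a\cdot\xi+4\tau^2|\Xi a|^2+4h^2|\xi|^2.$$
The eigenvalues of $S^+$ are the singular values of $W^{1/2}S$. Hence
$$\operatorname{tr}S^+\le\|W^{1/2}S^{1/2}\|_F\|S^{1/2}\|_F\le\tfrac12\big(\operatorname{tr}(WS)+\operatorname{tr}S\big).$$
Also $-2\log\det S^+=-2\log\det S+\log\det(I+\tau\Xi)\le-2\log\det S+\tau\operatorname{tr}\Xi$. It follows that
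$$2D^+\le2D-\tau\operatorname{tr}(\Xi(S-I))+2\tau^2\operatorname{tr}(S\Xi^2).$$

Jensen's inequality and $\bar w_l\le1$ give $\mathbb E|\xi|^2\le Nd$ and $\mathbb E\,\Xi^2\preceq N(d+1)I$. The inequality $s\le2(s-1-\log s)+2\log2$ gives $\operatorname{tr}S\le3P$, so $\|S-I\|_F\le4P$. Finally, $|a|^2/\eta\le2P$. Collecting terms,
$$\mathbb E\,\Phi(q^+)\le\Phi(q)-\tau\,\mathbb E[\psi(U)\,\delta(v_0+ya)]+3\tau NdP^{-3}.\tag{12}$$

Write $v_0+ya=\lambda v_0+u_1-u_2$, with $u_1=(y-\bar y)a$ and $u_2=\bar y(S-I)z$. The standard deviation $\sigma=|a|/(2\eta)$ of $y$ satisfies $\sigma\le P^{-9/2}$ and $\sigma|a|\le P$. Two integrations by parts give the standard bound
$$\mathbb E(\delta u)^2=\mathbb E|u|^2+\mathbb E\operatorname{tr}\big((\nabla u)^2\big)\le\mathbb E|u|^2+\mathbb E\|\nabla u\|_F^2.$$
We have $|y-\bar y|\le Py^2/4$ and $\mathbb P(|y|>1/P)\le P^2\sigma^2$. Therefore
$$\|\delta u_1\|_2\le\sqrt{19/16}\,P|a|\sigma^2\le2P^2\sigma.$$
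Next, $\mathbb E|u_2|^2\le3\sigma^2\|S-I\|_F^2$ and $\mathbb E\|\nabla u_2\|_F^2\le4\sigma^2\|S-I\|_F^2$, so $\|\delta u_2\|_2\le11P\sigma$. Moreover,
$$\nabla\lambda\cdot v_0=\mathbf 1_{|y|<1/P}\,\frac{|a|^2+a^\top(S-I)z}{2\eta},$$
whose negative part has expectation at most $4P\sigma$. Since $0\le\psi,\omega\le N$, inequality (8) yields
$$\mathbb E[\psi(U)\,\delta(v_0+ya)]\ge G(q)-N(2P^2+15P)\sigma\ge G(q)-3NP^{-5/2}.$$
Insert this into (12) and use $\sqrt P\ge100Nd$. ∎

Let $\mathcal F_k$ be generated by the samples drawn before iteration $k$, so that $q_k$ is $\mathcal F_k$-measurable.

**Lemma 2 (hitting time).** *Let $A_k\in\mathcal F_{k+1}$ and $p_k=\mathbb P(A_k\mid\mathcal F_k)$. Suppose that, whenever $\Phi(q_k)\le P$, either $p_k=1$ or $G(q_k)\ge P^{-2}-P^{13}p_k$. Then*
$$\mathbb P(\text{none of }A_0,\dots,A_{K-1}\text{ occurs})\le\frac{1+2KL(q_*,q_0)}P.$$

*Proof.* Write $\Phi_k=\Phi(q_k)$. We may assume $\Phi_0\le P$, since otherwise the bound exceeds one. On $\{\Phi_k\le P\}$,
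$$\mathbb E[\Phi_{k+1}\mathbf 1_{A_k^c}\mid\mathcal F_k]\le\Phi_k-\tfrac12P^{-15}+p_k.$$
This is trivial if $p_k=1$, and follows from Lemma 1 otherwise.

Let $E_k$ be the event that $\Phi_0,\dots,\Phi_k\le P$ and none of $A_0,\dots,A_{k-1}$ occurs. Let $F_k=E_k\cap A_k^c\cap\{\Phi_{k+1}>P\}$. Then
$$\mathbb E[\Phi_{k+1}\mathbf 1_{E_{k+1}}]+P\,\mathbb P(F_k)+\tfrac12P^{-15}\mathbb P(E_k)\le\mathbb E[\Phi_k\mathbf 1_{E_k}]+\mathbb P(E_k\cap A_k).$$
The events $E_k$ decrease and the events $E_k\cap A_k$ are disjoint. Summing over $k<K$ gives
$$P\Big(\mathbb P(E_K)+\sum_{k<K}\mathbb P(F_k)\Big)\le\Phi_0+1.$$
If no $A_k$ occurs, then $E_K$ or some $F_k$ occurs. ∎

The next two lemmas use coordinates in which $q_0=\gamma$. The entropy inequality $\mathbb E_pf\le KL(p,p')+\log\mathbb E_{p'}e^f$, with $p'=\gamma$ and $f=|x|^2/4$, gives for every density $p$
$$\mathbb E_p|x|^2\le4\big(KL(p,q_0)+d\big).\tag{13}$$

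**Lemma 3 (comparators).** *(i) Every $q_*\in\mathcal G$ satisfies $KL(q_*,q_0)\le Cn(1+KL(q_*,\pi))^2$.*

*(ii) For $\epsilon\in(0,1]$, there are $q_*\in\mathcal G$ and $0\le M\le Cn^3+d\log(1/\epsilon)$ with $\mathbb E(U_*-M)_+\le\epsilon$. In particular, $\inf_{\mathcal G}KL(\cdot,\pi)\le Cn^3$.*

*Proof.* (i) By Borell's lemma [3], every log-concave random vector $x$ satisfies $\mathbb E\exp(|x|/(C\mathbb E|x|))\le2$, and hence $\mathbb E|x|^2\le C(\mathbb E|x|)^2$. Apply the first bound to $\pi$. With (13) and the entropy inequality, it gives $\mathbb E_{q_*}|x|\le C\sqrt n(1+KL(q_*,\pi))$. The second bound, applied to $q_*$, then gives $\mathbb E_{q_*}|x|^2\le Cn(1+KL(q_*,\pi))^2$.

If $x_\circ$ minimizes $V$, convexity and integration by parts give $\mathbb E_\pi V-\min V\le\mathbb E_\pi[\nabla V\cdot(x-x_\circ)]=d$. Thus
$$\mathbb E_{q_*}\log q_*\le KL(q_*,\pi)-\min V\le KL(q_*,\pi)+d+KL(\pi,q_0)+\log\gamma(0).$$
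Adding $\frac12\mathbb E_{q_*}|x|^2-\log\gamma(0)$ proves (i).

(ii) Let $m$ be the mean of $\pi$. By (13), $|m|\le2\sqrt n$ and
$$V(m)\le\mathbb E_\pi V\le-\mathbb E_\pi\log\gamma\le2n-\log\gamma(0).$$
Take $q_*=\mathcal N(m,r^2I)$ with $r\le1$. By convexity,
$$\log\frac{q_*}\pi(m+rz)\le2n+d\log\frac1r+r\Lambda(1+|m|+|z|)^b.$$
Since $\mathbb E|z|^b\le(d+b)^{b/2}$, the last term has mean at most $r\Lambda(4\sqrt n)^b$. Choose $r$ so that this equals $\epsilon$, and take $M=2n+d\log(1/r)$. ∎

**Lemma 4 (range of the log-weights).** *If $KL(q_*,q_0)\le P$ and $\Phi(q)\le P$, some interval of length $e^{2nP}$ contains $U$ with probability at least $1-1/P$.*

*Proof.* By (13), $|\mu_*|^2+\|\Sigma_*\|\le8P$. Since $D\le P/2$, the eigenvalues of $S$ are at least $e^{-1-P/2}$. Hence $\|\Sigma\|\le8Pe^{2+P}$. With probability at least $1-1/P$, we have $|z|^2\le Pd$. On this event,
$$1+|X|\le1+|\mu_*|+\|\Sigma\|^{1/2}(|a|+|z|)\le e^P,$$
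because $|a|^2\le2P^{11}$ and $P\ge10^4$. Up to a constant, $U$ equals $V(X)-\min V-|z|^2/2$, which then lies in $[-Pd/2,\Lambda e^{bP}]$. ∎

### B.2 Proof of Theorem 1

Admissible pairs exist by Lemma 3(ii) with $\epsilon=P^{-3}$. For any such pair, $KL(q_*,\pi)\le M+1$. Lemma 3(i) then gives $1+2KL(q_*,q_0)\le\frac12\sqrt P$.

Fix $q$ with $\Phi(q)\le P$, and let $p(q)=\mathbb P(U\le M+1)$. We have
$$Y\ge(U-M)_+-(M-U)_+-(U_*-M)_+.$$
By (2), $\mathbb E(M-U)_+\le(M+1)\sqrt{p(q)}$. Also,
$$N(M+1)\sqrt{p(q)}\le P^2\sqrt{p(q)}\le P^{-2}+P^6p(q).$$
Since $\lambda\ge1/2$ and $\lambda\omega\le N$, it follows that
$$G(q)\ge\tfrac12\mathbb E[\omega(U)(U-M)_+]-2P^{-2}-P^6p(q).$$

Suppose that $p(q)\le1/(4N)$. By Lemma 4, a subinterval of $[M+1,\infty)$ of length at most $e^{2nP}$ contains $U$ with probability at least $1-1/(2N)$. Proposition 2 with $\zeta=1/(2N)$ gives
$$\mathbb E[\omega(U)(U-M)_+]\ge\frac{c\alpha}{N^2nP}\ge6P^{-2}.$$
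If instead $p(q)>1/(4N)$, then $3P^{-2}\le P^6p(q)$. In both cases $G(q)\ge P^{-2}-2P^6p(q)$.

Let $A_k$ be the event that some sample of iteration $k$ has $\log(q_k/\pi)\le M+1$. Its conditional probability lies between $p(q_k)$ and $Np(q_k)$. By Lemma 2, some $A_k$ occurs, except with probability $\frac12P^{-1/2}$. The probability that some $A_k$ occurs while $p(q_k)<P^{-18}$ is at most $KNP^{-18}\le\frac12P^{-1/2}$.

Outside these two exceptional events, the sample with the largest weight has $\log(\hat q/\pi)\le M+1$, and $p(\hat q)\ge P^{-18}$. By (1),
$$RD_{1-\beta}(\hat q,\pi)\le M+1+18\beta^{-1}\log P,$$
which proves the first claim.

For (10), take $M=RD_{1+\beta}(q_*,\pi)+4\beta^{-1}\log P$. The assumption $M\le P^{1/8}$ implies $1/\beta\le P$. Hence
$$\mathbb E(U_*-M)_+\le\beta^{-1}\mathbb Ee^{\beta(U_*-M)}=\beta^{-1}P^{-4}\le P^{-3}.\qquad∎$$

### B.3 Proof of Theorem 2

Choose $q_*$ such that $\Delta=KL(q_*,\pi)$ is within $\varepsilon/2$ of the infimum. By Lemma 3, $\Delta\le Cn^3$ and $1+2KL(q_*,q_0)\le\sqrt P$. Let $\zeta=(\varepsilon\beta/n)^{C_1}$, with an absolute constant $C_1$ large enough that
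$$9\zeta(\Delta+1+1/\beta)+3\sqrt\zeta\le\varepsilon/4.$$
We take the constant in the theorem much larger than $C_1$. In particular, $\alpha\le1/P\le\zeta^2$.

Apply Lemma 2 to the $\mathcal F_k$-measurable events $A_k=\{RD_{1-\beta}(q_k,\pi)\le\Delta+\varepsilon/2\}$. It suffices to prove $G(q)\ge P^{-2}$ whenever $\Phi(q)\le P$ and $R:=RD_{1-\beta}(q,\pi)>\Delta+\varepsilon/2$.

*Case 1: $\mathbb P(U>\zeta/\alpha)>\zeta$.* By Lemma 4, a subinterval of $[\zeta/\alpha,\infty)$ of length at most $e^{2nP}$ has probability at least $\zeta/2$. Proposition 2 with $M=0$ gives $\mathbb E[\omega(U)U_+]\ge c\zeta^3/(nP)$. By (2), $\mathbb EU_-+\mathbb E(U_*)_+\le\Delta+2$. Since $\lambda\omega\le\alpha$,
$$G(q)\ge\frac{c\zeta^3}{nP}-(\Delta+2)P^{-3/2}\ge P^{-2}.$$

*Case 2: $\mathbb P(U>\zeta/\alpha)\le\zeta$.* Markov's inequality and (2) give $\mathbb P(U<-\zeta/\alpha)\le e^{-\zeta/\alpha}\le\zeta$. For $N=2$, we have $\bar w_1(1-\bar w_1)\ge\frac14e^{-\alpha|U_1-U_2|}$. Therefore
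$$|\psi'(u)|\ge\tfrac\alpha2e^{-2\zeta}(1-2\zeta)\qquad\text{for }|u|\le\zeta/\alpha.$$
By Proposition 2, the variable
$$\Theta=\frac{2\,\omega(U)\lambda(z)}{\alpha(1+1/P)}$$
lies in $[0,1]$, and $\theta:=1-\mathbb E\Theta\le9\zeta$.

The Cauchy-Schwarz inequality and (2) give $\mathbb E[\Theta U_*]\le\Delta+\sqrt\theta$. Jensen's inequality gives
$$e^{-\beta R}\ge\mathbb E[\Theta e^{-\beta U}]\ge(1-\theta)\exp\Big(-\frac{\beta\,\mathbb E[\Theta U]}{1-\theta}\Big),$$
so $\mathbb E[\Theta U]\ge(1-\theta)R-\theta/\beta$. By the choice of $\zeta$, $\mathbb E[\Theta(U-U_*)]\ge\varepsilon/4$. Hence $G(q)\ge\alpha\varepsilon/8\ge P^{-2}$. ∎

## Appendix C. Results about the equilibria

We work under Assumption 2 with $q_*=q_{KL}$, in coordinates where $q_{KL}=\gamma$. By (6), $H\preceq I\preceq\kappa H$. Together with the Gaussian Poincaré inequality, this gives
$$\kappa^{-1}I\preceq\nabla^2V\preceq\kappa I,\qquad\mathbb E_\gamma\partial_iV=0,\qquad\mathbb E_\gamma[z_i\partial_iV]=1,\qquad\mathbb E_\gamma(\partial_iV)^2\le\kappa^2.\tag{14}$$
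Here $S=\Sigma^{-1/2}$ and $X_*=z$. For a given $q$, rotate the coordinates so that $\Sigma=\operatorname{diag}(r_i^2)$ with $r_i>0$. A Gaussian integral gives
$$RD_{1/2}(q,q_{KL})=\sum_i\Delta_i,\qquad\Delta_i=\frac{\mu_i^2}{2(1+r_i^2)}+\log\frac{r_i+r_i^{-1}}2.\tag{15}$$

### C.1 Preliminary lemmas

**Lemma 5 (change of measure).** *Let $\rho$ be a probability measure with bounded density relative to $\gamma$. Regarding $Y$ as a function of $z$,*
$$\mathbb E_\rho Y\ge\frac1{4\kappa}RD_{1/2}(q,q_{KL})-140\,\kappa^3KL(\rho,\gamma).$$

*Proof.* Put $u_i(z)=\mu_i+(r_i-1)z_i$. Strong convexity at $z$ gives $Y\ge\sum_iY_i$, where
$$Y_i=\partial_iV(z)\,u_i+\frac{u_i^2}{2\kappa}+\frac1{r_i}-1.$$
By Talagrand's inequality [20], there is a coupling of $z\sim\rho$ and $z'\sim\gamma$ with $\mathbb E|z-z'|^2\le2KL(\rho,\gamma)$. With $\rho_i,\gamma_i$ the one-dimensional marginals, define
$$\ell_i=KL(\rho_i,\gamma_i)+\mathbb E(z_i-z_i')^2+\kappa^{-2}\,\mathbb E\big(\partial_iV(z)-\partial_iV(z')\big)^2.$$
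Since $\gamma$ is a product measure and $\nabla V$ is $\kappa$-Lipschitz, $\sum_i\ell_i\le5KL(\rho,\gamma)$. It remains to prove
$$\mathbb E_\rho Y_i\ge\frac{\Delta_i}{4\kappa}-28\kappa^3\ell_i.\tag{16}$$
Let $t_i=(\mathbb E_\rho u_i^2)^{1/2}$ and $T=8\kappa^2$. The triangle inequality in $L^2$ gives
$$\big(\mu_i^2+(r_i-1)^2\big)^{1/2}=\|u_i(z')\|_2\le t_i+|r_i-1|\sqrt{\ell_i}.\tag{17}$$

*Case 1: $r_i\le1+T$.* Decompose
$$\partial_iV(z)u_i(z)=\partial_iV(z')u_i(z')+\big(\partial_iV(z)-\partial_iV(z')\big)u_i(z)+(r_i-1)\partial_iV(z')(z_i-z_i').$$
By (14) and (17), the expectation is at least
$$r_i-1-\kappa\sqrt{\ell_i}\,(t_i+|r_i-1|)\ge r_i-1-2\kappa t_i\sqrt{\ell_i}-\kappa T\ell_i.$$
We have $2\kappa t_i\sqrt{\ell_i}\le t_i^2/(4\kappa)+4\kappa^3\ell_i$, and (17) gives $t_i^2\ge\mu_i^2/2-T^2\ell_i$. Therefore
$$\mathbb E_\rho Y_i\ge r_i+r_i^{-1}-2+\frac{\mu_i^2}{8\kappa}-28\kappa^3\ell_i.$$
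Since $2\Delta_i\le\mu_i^2+r_i+r_i^{-1}-2$, this proves (16).

*Case 2: $r_i>1+T$.* Put $\vartheta=t_i^2/T^2$ and $s=\log((r_i-1)/T)>0$. We have $\mathbb E_\rho(\partial_iV)^2\le2\kappa^2(1+\ell_i)$, so
$$\mathbb E_\rho Y_i\ge\frac{t_i^2}{4\kappa}-\kappa\,\mathbb E_\rho(\partial_iV)^2-1\ge\kappa^3(16\vartheta-3-2\ell_i).$$
Gaussians maximize entropy for a given variance, so $\ell_i\ge\frac12(-1-\log\operatorname{Var}_\rho z_i)$. Hence
$$\vartheta\ge e^{2s}\operatorname{Var}_\rho z_i\ge e^{2s-1-2\ell_i}\ge e^{-1}(1+2s-2\ell_i).$$
Applying this to $15\vartheta$ gives $\mathbb E_\rho Y_i\ge\kappa^3(\vartheta+2+10s-14\ell_i)$.

By (17), $\mu_i^2/(2r_i^2)\le\vartheta+\ell_i$. Also $\log r_i\le s+\log(2T)\le s+3\kappa^3$. Thus $\Delta_i/(4\kappa)\le\kappa^3(\vartheta+\ell_i+s+1)$, and (16) follows. ∎

**Lemma 6.** *If the constant defining $\mathcal B$ is large enough, then $G_\lambda(q)\ge\alpha\nu^{-C}$ for every $q\notin\mathcal B$ and every measurable $\lambda$ with values in $[1/2,3/2]$.*

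*Proof.* By (14), $|\nabla V(0)|\le\kappa\sqrt d$. Hence
$$\frac{|x|^2}{4\kappa}-\kappa^3d\le V(x)-V(0)\le\kappa|x|^2+\frac{\kappa d}2.\tag{18}$$
Define the constant $M$ by $U-M=V(X)-V(0)-|z|^2/2$, and let $R^2=\mathbb E|X|^2$. Let $C_0$ be a large absolute constant, to be fixed in the first case.

*Case 1: $R\ge\nu^{C_0}$.* Some coordinate of $X$ has second moment at least $R^2/d$. The density of a real Gaussian with second moment one is bounded on $[-1/4,1/4]$ by an absolute constant. Consequently,
$$\mathbb P(|X|\le tR/\sqrt d)\le Ct\qquad\text{for all }t>0.\tag{19}$$
By (19) and Markov's inequality, with probability at least $1-1/(2N)$,
$$\frac{cR}{N\sqrt d}\le|X|\le C\sqrt NR,\qquad|z|^2\le CNd.$$
On this event, for $C_0$ large, (18) shows that $U-M\in[A,\nu^CA]$, where $A=cR^2/(\kappa N^2d)\ge1$ and $C$ does not depend on $C_0$. Proposition 2 gives
$$\mathbb E[\omega(U)(U-M)_+]\ge\frac{c\alpha}{N^2\log\nu}.$$

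Let $\Upsilon=3\kappa^3d+\kappa|z|^2$, so that $\|\Upsilon\|_2\le5\kappa^3d$. By (18) and $\operatorname{tr}(S-I)\ge-d$,
$$Y\ge(U-M)_+-\Upsilon\ge\tfrac12(U-M)_+-\Upsilon\,\mathbf 1_{U-M\le2\Upsilon}.$$
The event $U-M\le2\Upsilon$ implies $|X|^2\le28\kappa^4(d+|z|^2)$. Split according to whether $|z|^2>R$ and use (19). The probability of this event is then at most $C\kappa^2\sqrt{d/R}$. By the Cauchy-Schwarz inequality,
$$G_\lambda(q)\ge\frac{c\alpha}{N^2\log\nu}-C\alpha N\kappa^4d\,(d/R)^{1/4}.$$
Fix $C_0$ so large that the second term is at most half the first.

*Case 2: $R<\nu^{C_0}$.* By (18), $\mathbb E|U-M|\le\nu^C$. So some interval of length $\nu^C$ contains $U$ with probability at least $1-1/(2N)$. Proposition 2 gives $Z:=\mathbb E[\omega(U)\lambda(z)]\ge\alpha\nu^{-C}$. The probability measure $\rho=Z^{-1}\omega(U)\lambda\,\gamma$ has density at most $\alpha N/Z$ relative to $\gamma$, so $KL(\rho,\gamma)\le C\log\nu$. By Lemma 5,
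$$G_\lambda(q)=Z\,\mathbb E_\rho Y\ge Z\Big(\frac{RD_{1/2}(q,q_{KL})}{4\kappa}-C\kappa^3\log\nu\Big).$$
This is at least $Z$ when $q\notin\mathcal B$ and the constant defining $\mathcal B$ is large enough. ∎

### C.2 Proof of Theorem 3

(i) Parametrize $\mathcal G$ by $(a,S)$, that is, $\Sigma=S^{-2}$ and $\mu=-S^{-1}a$. With $\xi,\Xi$ as in the proof of Lemma 1, the map $F(a,S)=(\mathbb E\xi,\mathbb E\Xi)$ is continuous by dominated convergence. It vanishes exactly at the equilibria. By (8) with $\lambda=1$ and Lemma 6,
$$\langle F(a,S),(a,S-I)\rangle=\mathbb E[\psi(U)\delta v_0]\ge G_1(q)>0\qquad\text{outside }\mathcal B.\tag{20}$$
So all equilibria lie in $\mathcal B$.

By (15), $\mathcal B$ is compact and contains $(0,I)$. Choose a compact convex set $\mathcal K$ of parameters whose interior contains $\mathcal B$. Apply Brouwer's theorem to the projection of $x-F(x)$ onto $\mathcal K$. This gives $x\in\mathcal K$ with $\langle F(x),x'-x\rangle\ge0$ for all $x'\in\mathcal K$. Taking $x'=(0,I)$ and using (20) shows that $x\in\mathcal B$. Thus $x$ is interior to $\mathcal K$, and $F(x)=0$.

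(ii) Write (4) as
$$q_{k+1}(\Gamma)-q_k(\Gamma)=\tau_{k+1}\big(g(q_k)+\epsilon_{k+1}\big).$$
Here $g$ is the mean update, which is continuous, and the $\epsilon_k$ are conditionally centered. On the event that $q_k\to q_\infty\in\mathcal G$, their conditional variances are bounded.

Let $s_k=\tau_1+\dots+\tau_k$, so that $\sum_k\tau_k^2/s_k^2<\infty$. By the martingale convergence theorem, $\sum_k\tau_k\epsilon_k/s_k$ converges almost surely on this event. Kronecker's lemma gives $s_k^{-1}\sum_{j\le k}\tau_j\epsilon_j\to0$. Summing the recursion and dividing by $s_k$ yields $g(q_\infty)=0$.

(iii) By Lemma 6, $G(q)\ge P^{-2}$ outside $\mathcal B$. Apply Lemma 2 with $A_k=\{q_k\in\mathcal B\}$. ∎

### C.3 Proof of Corollary 1

Let $\gamma_1$ be the standard Gaussian density on $\mathbb R$. Choose a non-zero, even, smooth function $\varphi$ with compact support in $\{|x|>1\}$ such that
$$\int(x^2-1)\varphi\,\gamma_1=0,\qquad|\varphi''|\le1/3.$$
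Let $\pi_1\propto e^{-\varphi}\gamma_1$. Assumption 2 holds with $\kappa=2$. Since $\int\varphi'\gamma_1=\int\varphi''\gamma_1=0$, (6) gives $q_{KL}=\gamma$.

The function $m\mapsto RD_\alpha(\pi_1,\mathcal N(m,\sigma^2))$ is even. It is convex by Prékopa's theorem for $\alpha<1$, by direct computation for $\alpha=1$, and by Hölder's inequality for $\alpha>1$. Its infimum is therefore $f(\sigma)=RD_\alpha(\pi_1,\mathcal N(0,\sigma^2))$.

The function $f$ is smooth near $1$, and $f'(1)$ is a negative multiple of
$$\int(x^2-1)e^{-\alpha\varphi}\gamma_1=\int(x^2-1)\big(e^{-\alpha\varphi}-1+\alpha\varphi\big)\gamma_1>0.$$
So there is $\epsilon>0$, depending on $\alpha$, such that $f(\sigma)\ge\inf f+\epsilon$ whenever $|\log\sigma|\le\epsilon$.

Under any $q\in\mathcal G$, the law of $x_i$ given $x_1,\dots,x_{i-1}$ is Gaussian with a constant variance $\sigma_i^2$. Integrating successively over $x_d,\dots,x_1$ gives
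$$RD_\alpha(\pi,q)\ge\sum_if(\sigma_i),\qquad RD_{1/2}(q,\gamma)\ge\sum_i\log\cosh(\log\sigma_i).$$
If $c_\alpha$ is small enough, the conditions on $d$ and $N$ ensure that $RD_{1/2}(q,\gamma)\le\frac d2\log\cosh\epsilon$ on $\mathcal B$. At least half of the $\sigma_i$ then satisfy $|\log\sigma_i|\le\epsilon$, and so
$$RD_\alpha(\pi,q)\ge d\inf f+\epsilon d/2.$$
Product Gaussians show that $\inf_{\mathcal G}RD_\alpha(\pi,\cdot)\le d\inf f$. Taking $c_\alpha\le\epsilon/2$ completes the proof. ∎
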